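\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dia}{\sigma_{\diamond}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}

\title{The minimizers of the quadratic assignment problem\\
with rectangular power costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the quadratic assignment problem with rectangular power cost, one looks for
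a permutation $\sigma$ of $\{1,\ldots,2m\}$ that minimizes
$\sum_{i,j}|i-j|^p|\sigma(i)-\sigma(j)|^q$. Wang and Zhang conjectured that, for
a wide range of parameters, the only minimizers are two explicit permutations
whose graphs trace a diamond. We prove this for every $m$ and all
$1\le p,q\le2$ except $p=q=2$. For $p=q=2$ we find all minimizers; they are just
the two diamond permutations exactly when $m\in\{1,2,3,5,7,9\}$. We also show
that the diamond permutations are not optimal for large $m$ if an exponent
exceeds $2$, or if $p+q\le2$ and $(p,q)\ne(1,1)$. The proof of optimality
combines supermodularity with a parity argument, and it applies to a whole cone
of Toeplitz matrices.
\end{abstract}

\section{Introduction and Related Work}

\subsection{Background}

Given two $n\times n$ matrices $A$ and $B$, the \emph{quadratic assignment
problem} (QAP) of Koopmans and Beckmann~\cite{KB} asks for a permutation $\sigma$
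minimizing $\sum_{i,j}A(i,j)B(\sigma(i),\sigma(j))$. The problem is NP-hard, and
much work has gone into finding classes of matrices for which the optimum can be
written down (see~\cite{Cela}). Known classes include a monotone anti-Monge
matrix paired with a benevolent Toeplitz matrix~\cite{BCRW}, a Kalmanson matrix
paired with a decreasing circulant~\cite{DW}, and a Robinson similarity paired
with a Robinson dissimilarity when one of the two is Toeplitz~\cite{LS}.

We consider the case where both matrices are powers of the distance on a path.
For $p,q>0$ and a permutation $\sigma$ of $\{1,\ldots,2m\}$, let
\[
Q_{p,q}(\sigma)=\sum_{i,j=1}^{2m}|i-j|^p\,|\sigma(i)-\sigma(j)|^q .
\]
For example, $\frac12Q_{1,1}(\sigma)$ is the total area of the axis-parallel
rectangles spanned by pairs of points of the graph of $\sigma$. By~\cite{LS}, the
identity \emph{maximizes} $Q_{p,q}$. That result says nothing about the minimum.

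The continuous version of the minimization problem was studied by Wang and
Zhang~\cite{WZ1,WZ2} as an instance of quadratic-form optimal transport. For
uniform marginals on $[-1,1]$ and $1\le p,q\le2$, their results show that the
uniform distribution on the curve $|x|+|y|=1$ is an optimal coupling, and that it
is the only one when $1<p,q<2$. This coupling splits each point between two
destinations, so it does not come from a permutation. Its natural discrete
counterparts visit the two destinations alternately.

\begin{definition}[diamond permutations]\label{diadef}
The two \emph{diamond permutations} of $\{1,\ldots,2m\}$ are given, for
$\varepsilon=\pm1$ and $1\le i\le m$, by
\[
\sigma(i)=m+\tfrac12+\varepsilon(-1)^i\bigl(i-\tfrac12\bigr),\qquad
\sigma(2m+1-i)=2m+1-\sigma(i).
\]
\end{definition}

For $m=2$ they are $2413$ and $3142$, and for $m=3$ they are $351624$ and
$426153$. The following question is Problem~1 of~\cite{WZ2}.

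\begin{problem}\label{problem}
Find all minimizers of $Q_{p,q}$. In particular, for which $(m,p,q)$ are the two
diamond permutations the only ones?
\end{problem}

Wang and Zhang conjecture that this happens for very general choices of
$(m,p,q)$. They prove no case of the conjecture, and we know of no later work on
it. Their continuous theorem gives the leading order of the minimum as
$m\to\infty$, but exponentially many permutations attain this leading order.

\subsection{Results}

We solve Problem~\ref{problem} for every $m$ on the whole square $1\le p,q\le2$,
which is the range of exponents where the continuous problem was solved
in~\cite{WZ2}. The conjecture is true at every point of the square except the
corner $p=q=2$. At the corner the minimizers correspond to the solutions of an
explicit number partitioning problem, and there are exactly two of them if and
only if $m\in\{1,2,3,5,7,9\}$. The main theorem is not specific to powers: $t^p$
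and $t^q$ can be replaced by any two integrals of non-zero Bernstein functions,
provided that they are not both quadratic.

We also prove that the diamond permutations are not optimal for large $m$ when
$\max\{p,q\}>2$, and when $p+q\le2$ with $(p,q)\ne(1,1)$. So, among exponents
$p,q\ge1$, and also among exponents $p=q>0$, the diamond permutations are optimal
for all $m$ if and only if $(p,q)$ lies in the square. We leave undecided the two
triangles given by $\min\{p,q\}<1$, $\max\{p,q\}\le2$, $p+q>2$, as well as small
values of $m$ outside the square.

Our starting point is the scheme used by Wang and Zhang~\cite{WZ2} in the
continuous case. They expand the objective around the diamond coupling into a
linear term, which is supermodular in $|x|$ and $|y|$, and a non-negative
quadratic term. We also use the standard device of reducing a QAP to generators
of two cones of matrices, as in~\cite{BCRW,LS}. The new difficulty is that the
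quadratic term does not vanish at any permutation, so it has to be minimized
exactly. We write its main part as a weighted sum of squares of integers whose
parities do not depend on the permutation. For a diamond permutation, all these
integers are $0$ or $\pm1$. The rest of the quadratic term is smaller than the
amount that supermodularity charges for a single point off the diamond.

Section~\ref{basics} fixes notation, and Section~\ref{reductions} reduces the
problem to a two-parameter family of costs. The linear and quadratic terms are
estimated in Section~\ref{estimates}. The main theorem is proved in
Section~\ref{mainsec}, and Section~\ref{appsec} gives an application. The
appendices treat exponents outside the square and the count of minimizers at the
corner.

\section{Basics of diamond permutations}\label{basics}

Fix $m\ge1$ and let $[m]=\{1,\ldots,m\}$. For $k\in[m]$, put $u_k=k-\frac12$ and
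$k^*=m+1-k$, so that $u_k+u_{k^*}=m$. We shift $\{1,\ldots,2m\}$ to the symmetric
set $X=\{\pm u_k\mid k\in[m]\}$. From now on, all permutations act on $X$.
Throughout, $0^0=1$.

\begin{definition}[profile]
A \emph{profile} is an even function $a:\Z\to\R$ with $a(0)=0$. For profiles $a$
and $b$, let
\[
Q_{a,b}(\sigma)=\sum_{x,x'\in X}a(x-x')\,b(\sigma(x)-\sigma(x')).
\]
\end{definition}

\begin{definition}[diamond type]
The \emph{diamond} is the set of all $(x,y)\in X^2$ with $|x|+|y|=m$. A
permutation is \emph{of diamond type} if its graph lies in the diamond.
\end{definition}

The permutations of diamond type are precisely the permutations $\sigma_s$,
$s\in\{-1,1\}^m$, defined by
\[
\sigma_s(u_k)=s_ku_{k^*},\qquad \sigma_s(-u_k)=-s_ku_{k^*}.
\]
The two diamond permutations are those for which $s$ is \emph{alternating}, that
is, $s_{k+1}=-s_k$ for all $k<m$. We write $\dia$ for the one with $s_k=(-1)^k$.

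\begin{observation}\label{sym}
The two diamond permutations have the same cost, because $\sigma_{-s}=-\sigma_s$.
Moreover, $Q_{a,b}(\sigma)=Q_{b,a}(\sigma^{-1})$, and $\sigma_s^{-1}=\sigma_{s'}$
where $s'_k=s_{k^*}$. So the roles of $a$ and $b$ can be exchanged.
\end{observation}

\section{Reduction techniques}\label{reductions}

\begin{definition}[basic profiles]
For $z\in[0,1]$ and $t\in\Z$, let
$r_z(t)=\frac12\bigl(z^{|t-1|}+2z^{|t|}+z^{|t+1|}\bigr)$. The \emph{basic
profile} $h_z$ is the unique profile such that
\[
h_z(t+1)-2h_z(t)+h_z(t-1)=r_z(t)\quad\mbox{for all }t\in\Z .
\]
\end{definition}

Note that
\begin{equation}\label{rvalues}
r_z(0)=1+z,\qquad r_z(t)=\tfrac12(1+z)^2z^{|t|-1}\quad(t\ne0).
\end{equation}

\begin{example}\label{hex}
We have $h_1(t)=t^2$, and $h_0(t)=|t|-\frac12$ for $t\ne0$. If $0<z<1$ and
$T=(1-z)/(1+z)$, then
\[
2T^2h_z(t)=z^t-1+2Tt\qquad(t\ge0).
\]
Indeed, both sides are $0$ at $t=0$ and $(1-z)^2/(1+z)$ at $t=1$, and both have
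second difference $(1-z)^2z^{t-1}$ at every $t\ge1$.
\end{example}

\begin{definition}[admissible profile]
A profile $a$ is \emph{admissible} if there are a constant $c$ and a finite
non-zero measure $\nu\ge0$ on $[0,1]$ such that
\[
a(t)=c+\int h_z(t)\,d\nu(z)\quad\mbox{for all }t\ne0 .
\]
It is \emph{strictly admissible} if $\nu$ can be chosen with $\nu([0,1))>0$.
\end{definition}

\begin{lemma}\label{bernstein}
Let
\[
\psi(t)=c_1t+c_2t^2+\int_{(0,\infty)}(e^{-\tau t}-1+\tau t)\,d\mu(\tau),
\]
where $c_1,c_2\ge0$ and $\mu\ge0$ are not all zero and
$\int\min\{\tau,\tau^2\}\,d\mu<\infty$. Then $\psi(|t|)$ is admissible, and it is
strictly admissible unless $c_1=0$ and $\mu=0$. In particular, $|t|^p$ is
admissible for $1\le p\le2$, and strictly admissible for $1\le p<2$.
\end{lemma}

\begin{proof}
Put $z=e^{-\tau}$, so that $T=\tanh(\tau/2)$. By Example~\ref{hex}, for integers
$t\ge1$ we have $t=h_0(t)+\frac12$, $t^2=h_1(t)$, and
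\[
e^{-\tau t}-1+\tau t=2T^2h_z(t)+(\tau-2T)\bigl(h_0(t)+\tfrac12\bigr).
\]
The coefficients $2T^2$ and $\tau-2T$ are positive and are
$O(\min\{\tau,\tau^2\})$. Integrating against $\mu$ proves the first claim. For
$1<p<2$, the function $t^p$ is obtained by taking $c_1=c_2=0$ and
$d\mu=\frac{p(p-1)}{\Gamma(2-p)}\tau^{-1-p}d\tau$, as one sees by differentiating
twice. The cases $p=1,2$ are immediate.
\end{proof}

The functions $\psi$ in the lemma are exactly the integrals $\int_0^tf$ of
non-zero Bernstein functions $f$ (see~\cite{SSV}).

We abbreviate $Q_{h_z,h_w}$ to $Q^{z,w}$.

\begin{lemma}\label{mix}
If $a$ and $b$ are admissible with measures $\nu$ and $\nu'$, then
\[
Q_{a,b}(\sigma)-\iint Q^{z,w}(\sigma)\,d\nu(z)\,d\nu'(w)
\]
does not depend on $\sigma$.
\end{lemma}

\begin{proof}
Only pairs $x\ne x'$ contribute, and for them $\sigma(x)\ne\sigma(x')$. Adding a
constant $c$ to $a(t)$ for all $t\ne0$ changes $Q_{a,b}(\sigma)$ by
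$c\sum_{y\ne y'}b(y-y')$, which does not depend on $\sigma$. The same holds for
$b$, and $Q_{a,b}$ is bilinear in $a$ and $b$.
\end{proof}

We now fix $z,w\in[0,1]$ and split $Q^{z,w}$ into two terms. All matrices in the
rest of this section are indexed by $X^2$. Let $P$ be the 0-1 matrix of the graph
of $\sigma$, and let $D$ be equal to $\frac12$ on the diamond and to $0$
elsewhere. Both are doubly stochastic, so $E=P-D$ has zero row and column sums.
Let $\theta(t)$ be $1$, $\frac12$, $0$ for $t>0$, $t=0$, $t<0$, respectively.
Define
\begin{align*}
G(x,y)&=\sum_{x',y'}D(x',y')\,h_z(x-x')\,h_w(y-y'),\\
W_\sigma(\xi,\eta)&=8\sum_{x,y}E(x,y)\,\theta(\xi-x)\,\theta(\eta-y),
\end{align*}
and
\[
L(\sigma)=2\sum_{x,y}G(x,y)E(x,y),\qquad
N(\sigma)=\sum_{\xi,\eta,\xi',\eta'}z^{|\xi-\xi'|}w^{|\eta-\eta'|}
W_\sigma(\xi,\eta)W_\sigma(\xi',\eta').
\]

\begin{lemma}\label{split}
We have $Q^{z,w}(\sigma)=C+L(\sigma)+\frac1{16}N(\sigma)$, where $C$ does not
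depend on $\sigma$.
\end{lemma}

\begin{proof}
Substituting $P=D+E$ into
$Q^{z,w}(\sigma)=\sum P(x,y)P(x',y')h_z(x-x')h_w(y-y')$ gives a constant, the
term $L(\sigma)$, and
\begin{equation}\label{EE}
\sum E(x,y)E(x',y')\,h_z(x-x')\,h_w(y-y').
\end{equation}
For functions $f,g$ on $X$, let
$\langle f,g\rangle_z=\sum_{\xi,\xi'}z^{|\xi-\xi'|}f(\xi)g(\xi')$, and let
$\theta_x(\xi)=\theta(\xi-x)$. Suppose that $x'=x+t$ with $t\ge1$. Then
$\theta_x-\theta_{x'}$ is the sum over $0\le i<t$ of the functions
$e_i=\frac12\mathbf 1_{\{x+i,\,x+i+1\}}$, and
$\langle e_i,e_j\rangle_z=\frac12r_z(i-j)$. The sum
$\frac12\sum_{0\le i,j<t}r_z(i-j)$ equals $h_z(t)$, since it has the same values
at $t=0,1$ and the same second differences. Hence, for all $x,x'\in X$,
\[
h_z(x-x')=\langle\theta_x,\theta_x\rangle_z+\langle\theta_{x'},\theta_{x'}\rangle_z
-2\langle\theta_x,\theta_{x'}\rangle_z .
\]
Insert this, and the same formula for $h_w$, into~\eqref{EE}. As the rows and
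columns of $E$ sum to zero, all that survives is
$4\sum E(x,y)E(x',y')\langle\theta_x,\theta_{x'}\rangle_z
\langle\theta_y,\theta_{y'}\rangle_w$, which is $\frac4{64}N(\sigma)$.
\end{proof}

\section{Supermodularity and parity}\label{estimates}

Throughout this section, $z,w\in[0,1]$ are fixed, and
$n_z=1+z+\cdots+z^{m-1}\ge1$.

\subsection{The linear term}

A matrix is \emph{supermodular} (or anti-Monge, see~\cite{BKR}) if, in each
$2\times2$ submatrix, the sum of the main diagonal is at least the sum of the
other diagonal. The matrix $G$ is supermodular once its rows and columns are
ordered by absolute value. We need a quantitative form of this fact.

\begin{lemma}\label{linear}
If $\sigma$ is of diamond type then $L(\sigma)=0$. Otherwise,
\[
L(\sigma)\ge\tfrac34(1+z)^2n_z+\tfrac34(1+w)^2n_w .
\]
\end{lemma}

\begin{proof}
Let $A_k(x)=h_z(x-u_k)+h_z(x+u_k)$ and $B_k(y)=h_w(y-u_k)+h_w(y+u_k)$. Then
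$2G(x,y)=\sum_kA_k(x)B_{k^*}(y)$, and this depends only on $|x|$ and $|y|$. For
$1\le i<m$, the evenness of $h_z$ gives
\begin{align*}
\alpha_k(i):=A_k(u_{i+1})-A_k(u_i)
&=[h_z(k+i)-h_z(k+i-1)]-[h_z(k-i)-h_z(k-i-1)]\\
&=\sum_{t=k-i}^{k+i-1}r_z(t)\ \ge\ 0 .
\end{align*}
Define $\beta_k(j)$ in the same way from $B_k$. The adjacent $2\times2$
differences of the matrix $\bigl(2G(u_i,u_j)\bigr)$ are therefore
\[
H(i,j)=\sum_{k=1}^m\alpha_k(i)\beta_{k^*}(j)\ge0\qquad(1\le i,j<m).
\]
So $2G(u_k,u_l)$ is the sum of a function of $k$, a function of $l$, and
$\sum_{i<k,\,j<l}H(i,j)$. The first two do not contribute to $L(\sigma)$, and we
get
\[
L(\sigma)=\sum_{1\le i,j<m}H(i,j)F(i,j),\qquad
F(i,j)=\sum_{|x|>i,\ |y|>j}E(x,y).
\]
The mass of $D$ in the region $|x|>i$, $|y|>j$ is $\max\{0,2(m-i-j)\}$. The graph
of $\sigma$ has $2m$ points, of which $2(m-i)$ satisfy $|x|>i$ and $2(m-j)$
satisfy $|y|>j$. So it has at least $2(m-i-j)$ points in this region, and
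$F(i,j)\ge0$. If $\sigma$ is of diamond type, then $P$ and $D$ give the same mass
to each set $\{(\pm u_k,\pm u_l)\}$, and $F=0$.

Suppose that $\sigma$ is not of diamond type. The average of $|x|+|\sigma(x)|$ is
$m$, so there is an $x$ with $|x|=u_k$, $|\sigma(x)|=u_l$ and $k+l\ge m+2$. Put
$i=k-1$ and $j=m-i$. Then $1\le i,j<m$ and $F(i,j)\ge1$, so
$L(\sigma)\ge H(i,j)$.

It remains to bound $H(i,j)$ when $i+j=m$. If $k>i$ then $k^*\le j$, so the sum
defining $\beta_{k^*}(j)$ includes $t=0$ and $t=1$. By~\eqref{rvalues},
$\beta_{k^*}(j)\ge\frac32$. Also, the ranges $[k-i,k+i-1]$ with $i<k\le m$ cover
$[m]$. Hence
\[
\sum_{k>i}\alpha_k(i)\beta_{k^*}(j)\ge\frac32\sum_{t=1}^mr_z(t)
=\frac34(1+z)^2n_z .
\]
The terms with $k\le i$ are those with $k^*>j$. By the symmetric argument, they
add up to at least $\frac34(1+w)^2n_w$.
\end{proof}

\subsection{The quadratic term}

\begin{lemma}\label{Wlemma}
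For every $\sigma$, the matrix $W_\sigma$ is integral, and its odd entries are
exactly those on the diamond. If $\sigma=\sigma_s$ then
\begin{equation}\label{Ws}
W_\sigma(\xi,\eta)=4\sum_{k=1}^ms_k\,\theta(u_k-|\xi|)\,\theta(u_{k^*}-|\eta|).
\end{equation}
Equivalently, for $|\xi|=u_i$ and $|\eta|=u_{j^*}$, this entry is $0$ if $j<i$,
is $s_i$ if $j=i$, and is $2\sum_{k=i}^{j-1}(s_k+s_{k+1})$ if $j>i$.
\end{lemma}

\begin{proof}
The matrix $2E$ is integral, and it is odd exactly on the diamond. The number
$4\theta(\xi-x)\theta(\eta-y)$ is an integer, and it is odd only for
$(x,y)=(\xi,\eta)$. This proves the first claim. For $\sigma=\sigma_s$, the
non-zero entries of $E$ are
$E(\varepsilon u_k,\delta u_{k^*})=\frac12\varepsilon\delta s_k$, where
$\varepsilon,\delta=\pm1$. Now~\eqref{Ws} follows from the identity
$\theta(\xi-u)-\theta(\xi+u)=-\theta(u-|\xi|)$, valid for $u>0$. The last claim
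is obtained by writing the sum as $\sum_k4s_k\theta(k-i)\theta(j-k)$.
\end{proof}

Let $V_0$ be the $m\times m$ matrix with $V_0(k,k^*)=(-1)^k$ and zeros elsewhere.
By Lemma~\ref{Wlemma},
\begin{equation}\label{Wdia}
W_{\dia}(\pm u_k,\pm u_l)=V_0(k,l).
\end{equation}

\begin{definition}[interval matrix]
An $m\times m$ matrix $R$ is an \emph{interval matrix} if
$R=\sum_I\omega_I\mathbf 1_I\mathbf 1_I^{\mathsf T}$, where $I$ ranges over the
intervals of $[m]$ and all \emph{weights} $\omega_I$ are non-negative.
\end{definition}

For $m\times m$ matrices $R,R',V$ and sets $I,J\subseteq[m]$, we write
\[
[V]_{R,R'}=\sum_{k,l,k',l'}R(k,k')R'(l,l')V(k,l)V(k',l'),\qquad
V(I,J)=\sum_{k\in I,\ l\in J}V(k,l).
\]

\begin{lemma}\label{parity}
Let $R$ and $R'$ be interval matrices with weights $\omega$ and $\omega'$. Let
$V$ be an integral matrix whose odd entries are exactly those in the positions
$(k,k^*)$. Then $[V]_{R,R'}\ge[V_0]_{R,R'}$. The inequality is strict if
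$|V(I,J)|\ge2$ for some intervals $I,J$ with $\omega_I\omega'_J>0$.
\end{lemma}

\begin{proof}
We have $[V]_{R,R'}=\sum_{I,J}\omega_I\omega'_JV(I,J)^2$, and similarly for
$V_0$. The indices $k\in I$ with $k^*\in J$ form an interval, so $V_0(I,J)$ is a
sum of consecutive alternating signs and lies in $\{-1,0,1\}$. Since
$V(I,J)\equiv V_0(I,J)\pmod2$, it follows that $V(I,J)^2\ge V_0(I,J)^2$.
\end{proof}

The matrix $\bigl(z^{|\xi-\xi'|}\bigr)$ acts on even and on odd functions through
the $m\times m$ matrices
\[
R^+_z(k,l)=z^{|k-l|}+z^{k+l-1},\qquad R^-_z(k,l)=z^{|k-l|}-z^{k+l-1}.
\]

\begin{lemma}\label{green}
Both $R_z^+$ and $R_z^-$ are interval matrices. In $R_z^+$, every singleton has
positive weight if $z<1$, and $[m]$ has positive weight if $z=1$.
\end{lemma}

\begin{proof}
For $z=0$, both matrices are the identity. For $z=1$, all entries of $R_z^+$ are
$2$, and $R_z^-=0$. Let $0<z<1$. For $k\le l$ we have $R_z^\pm(k,l)=f(k)g(l)$,
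where $f(k)=z^{-k}\pm z^{k-1}$ is positive and strictly increasing on $[m]$, and
$g(l)=z^l$ is positive and strictly decreasing. Set $f(0)=g(m+1)=0$, and give the
interval $[i,j]$ the positive weight $(f(i)-f(i-1))(g(j)-g(j+1))$. The total
weight of the intervals containing both $k$ and $l$ telescopes to $f(k)g(l)$.
\end{proof}

We first compare the permutations of diamond type with each other.

\begin{lemma}\label{ondiamond}
For every $s$, we have $N(\sigma_s)\ge N(\dia)$. The inequality is strict if $s$
is not alternating and $z<1$.
\end{lemma}

\begin{proof}
By~\eqref{Ws}, $W_{\sigma_s}$ is even in each argument. Put
$V(k,l)=W_{\sigma_s}(u_k,u_l)$. Summing over signs and using $u_k+u_{k'}=k+k'-1$,
we obtain $N(\sigma_s)=4[V]_{R_z^+,R_w^+}$. The inequality now follows from
\eqref{Wdia} and Lemmas~\ref{Wlemma}, \ref{parity} and~\ref{green}.

Suppose that $z<1$ and $s$ is not alternating. Let $i<m$ be the largest index
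with $s_i=s_{i+1}$. By Lemma~\ref{Wlemma}, $V(i,j^*)$ is $0$ for $j<i$, is $s_i$
for $j=i$, and is $4s_i$ for $j>i$. Take $I=\{i\}$. If $w<1$, take
$J=\{(i+1)^*\}$, and if $w=1$, take $J=[m]$. In both cases $I$ and $J$ have
positive weights and $|V(I,J)|\ge4$.
\end{proof}

For other permutations, $W_\sigma$ need not be even, and the parity argument
controls only a part of $N$. The next lemma bounds the loss.

\begin{lemma}\label{offdiamond}
For every permutation $\sigma$, we have $N(\sigma)\ge N(\dia)-16(zn_z+wn_w)$.
\end{lemma}

\begin{proof}
Write $z^{|\xi-\xi'|}=S_z(\xi,\xi')+U_z(\xi,\xi')$, where
$U_z(\xi,\xi')=z^{|\xi|}z^{|\xi'|}$. Then $S_z(\xi,\xi')=0$ if $\xi$ and $\xi'$
have opposite signs, and $S_z(u_k,u_l)=S_z(-u_k,-u_l)=R_z^-(k,l)$. Both $S_z$ and
$U_z$ are positive semidefinite. Accordingly,
\[
N=N_{SS}+N_{US}+N_{SU}+N_{UU},
\]
where the four terms are the values at $W_\sigma$ of the quadratic forms with
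matrices $S_z\otimes S_w$, $U_z\otimes S_w$, $S_z\otimes U_w$ and
$U_z\otimes U_w$. Each of them is non-negative.

The term $N_{SS}(\sigma)$ is the sum of $[V]_{R_z^-,R_w^-}$ over the four
matrices $V(k,l)=W_\sigma(\pm u_k,\pm u_l)$. By \eqref{Wdia} and
Lemmas~\ref{Wlemma}, \ref{parity} and~\ref{green},
\[
N(\sigma)\ge N_{SS}(\sigma)\ge N_{SS}(\dia).
\]
It remains to bound the other three terms at $\dia$. We use the fact that an
alternating sum of a monotone sequence of non-negative numbers is, in absolute
value, at most the largest of these numbers.

For $|\eta|=u_{k^*}$, we have
$\sum_\xi z^{|\xi|}W_{\dia}(\xi,\eta)=2(-1)^kz^{u_k}$. Let $\omega_J$ be the
weights of $R_w^-$. Each of the two signs of $\eta$ gives the same contribution,
so
\begin{align*}
N_{US}(\dia)&=8\sum_J\omega_J\Bigl(\sum_{k:\,k^*\in J}(-1)^kz^{u_k}\Bigr)^2
\le8\sum_J\omega_J\sum_{k:\,k^*\in J}z^{2k-1}\\
&=8\sum_{k=1}^mz^{2k-1}R_w^-(k^*,k^*)\le8zn_z .
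\end{align*}
In the same way, $N_{SU}(\dia)\le8wn_w$. Finally, the sequence
$z^{u_k}w^{u_{k^*}}$ is geometric or zero, and its terms are at most $\sqrt{zw}$.
Therefore
\[
N_{UU}(\dia)=\Bigl(4\sum_{k=1}^m(-1)^kz^{u_k}w^{u_{k^*}}\Bigr)^2
\le16zw\le8(zn_z+wn_w).
\]
Adding the three bounds proves the lemma.
\end{proof}

\section{Main result}\label{mainsec}

We first put the estimates together for basic profiles.

\begin{proposition}\label{basic}
Let $z,w\in[0,1]$, and let $\sigma$ be a permutation other than the two diamond
permutations. Then $Q^{z,w}(\sigma)\ge Q^{z,w}(\dia)$. The inequality is strict
unless $z=w=1$ and $\sigma$ is of diamond type.
\end{proposition}

\begin{proof}
By Lemmas~\ref{split} and~\ref{linear},
\[
Q^{z,w}(\sigma)-Q^{z,w}(\dia)=L(\sigma)+\tfrac1{16}\bigl(N(\sigma)-N(\dia)\bigr).
\]

\noindent\underline{Case 1.} $\sigma$ is not of diamond type.\\
By Lemmas~\ref{linear} and~\ref{offdiamond}, the difference is at least
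\[
\Bigl(\tfrac34(1+z)^2-z\Bigr)n_z+\Bigl(\tfrac34(1+w)^2-w\Bigr)n_w\ \ge\ \tfrac32 .
\]

\noindent\underline{Case 2.} $\sigma=\sigma_s$, where $s$ is not alternating.\\
Here $L(\sigma)=0$. By Lemma~\ref{ondiamond}, the difference is non-negative, and
it is positive if $z<1$. By Observation~\ref{sym}, it is also positive if $w<1$.
\end{proof}

\begin{theorem}\label{main}
Let $a$ and $b$ be admissible profiles, at least one of them strictly admissible.
Then, for every $m\ge1$, the minimizers of $Q_{a,b}$ are exactly the two diamond
permutations. In particular, this holds for $Q_{p,q}$ whenever $1\le p,q\le2$ and
$(p,q)\ne(2,2)$.
\end{theorem}

\begin{proof}
The two diamond permutations have equal cost. For any other $\sigma$,
Lemma~\ref{mix} gives
\[
Q_{a,b}(\sigma)-Q_{a,b}(\dia)
=\iint\bigl(Q^{z,w}(\sigma)-Q^{z,w}(\dia)\bigr)\,d\nu(z)\,d\nu'(w).
\]
By Proposition~\ref{basic}, the integrand is non-negative, and it is positive on
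$[0,1]^2\setminus\{(1,1)\}$. This set has positive measure, because one of the
profiles is strictly admissible. The claim about $Q_{p,q}$ follows from
Lemma~\ref{bernstein}.
\end{proof}

The next theorem deals with the remaining point of the square.

\begin{theorem}\label{corner}
The minimizers of $Q_{2,2}$ are exactly the permutations $\sigma_s$ for which
\[
M(s)=\sum_{k=1}^ms_k(2k-1)(2m+1-2k)
\]
satisfies $|M(s)|\le1$. They include the two diamond permutations, and there are
no others if and only if $m\in\{1,2,3,5,7,9\}$.
\end{theorem}

\begin{proof}
We have $Q_{2,2}=Q^{1,1}$. By Proposition~\ref{basic}, $\dia$ is a minimizer and
every minimizer is of diamond type. For $z=w=1$, the term $N(\sigma)$ is the
square of the sum of all entries of $W_\sigma$. Since
$\sum_{\xi\in X}\theta(u_k-|\xi|)=2u_k$, formula~\eqref{Ws} shows that this sum
is $4M(s)$ for $\sigma=\sigma_s$. So $Q_{2,2}(\sigma_s)=C+M(s)^2$. Now
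$M(s)\equiv m\pmod 2$ for all $s$, and~\eqref{Wdia} shows that $|M(s)|\le1$ for
alternating $s$. This proves the description of the minimizers. The values of $m$
are determined in Appendix~\ref{appB}.
\end{proof}

Outside the square we have the following result, which is proved in
Appendix~\ref{appA}.

\begin{theorem}\label{outside}
Let $p,q>0$. Suppose that $\max\{p,q\}>2$, or that $p+q\le2$ and $(p,q)\ne(1,1)$.
Then, for all sufficiently large $m$, the diamond permutations do not minimize
$Q_{p,q}$.
\end{theorem}

\begin{corollary}
Assume that $p,q\ge1$ or that $p=q>0$. The two diamond permutations are the only
minimizers of $Q_{p,q}$ for every $m$ if and only if $1\le p,q\le2$ and
$(p,q)\ne(2,2)$.
\end{corollary}

\section{Application to maximum distortion}\label{appsec}

One measure of how much a permutation scrambles a path is its quadratic
distortion
\[
\mathrm{dis}_{p,q}(\sigma)=\sum_{i,j=1}^{2m}
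\bigl(|i-j|^p-|\sigma(i)-\sigma(j)|^q\bigr)^2 ,
\]
which is a discrete Gromov--Wasserstein cost. The continuous problem of
maximizing this cost was considered in~\cite{WZ1}. Expanding the square shows
that $\mathrm{dis}_{p,q}+2Q_{p,q}$ does not depend on $\sigma$. Hence, for
$1\le p,q\le2$ with $(p,q)\ne(2,2)$, the distortion is largest at the two diamond
permutations and nowhere else.

More generally, Theorem~\ref{main} adds a class to the explicitly solvable cases
of the QAP. It consists of the pairs of Toeplitz matrices of even order generated
by admissible profiles. Besides powers, such profiles include $|t|-\log(1+|t|)$
and $(1+|t|)\log(1+|t|)$, as well as all their positive combinations. The same
two permutations are optimal for every pair in the class.

\appendix

\section{Exponents outside the square}\label{appA}

We prove Theorem~\ref{outside}. By a \emph{coupling} we mean a probability
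measure $\pi$ on $[-1,1]^2$ with uniform marginals. Let
\[
\cQ(\pi)=\iint|x-x'|^p|y-y'|^q\,d\pi(x,y)\,d\pi(x',y').
\]
Let $\Delta$ be the law of $(\varepsilon u,\delta(1-u))$, where $u$ is uniform on
$[0,1]$ and $\varepsilon,\delta$ are independent uniform signs, independent of
$u$.

To a permutation $\sigma$ of $X$, associate the uniform measure on the points
$(x/m,\sigma(x)/m)$. If these measures converge weakly to $\pi$ as $m\to\infty$,
then $Q_{p,q}(\sigma)/(4m^{p+q+2})\to\cQ(\pi)$, because the cost is continuous.
The measures of the diamond permutations converge to $\Delta$. Every coupling is
the limit of such a sequence with one permutation for each $m$ (see~\cite{HKMRS}):
replace the coordinates of $2m$ independent samples by their ranks and apply the
Glivenko--Cantelli theorem. So it suffices to find a coupling $\pi$ with
$\cQ(\pi)<\cQ(\Delta)$. By symmetry, we may assume that $p>2$, or that $p<1$ and
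$p+q\le2$.

\medskip
\noindent\underline{Case 1.} $p>2$.\\
For a measurable $f:[0,1]\to[-1,1]$, let $\pi$ have density
$1+f(|x|)\,\mathrm{sgn}(xy)$ with respect to $\Delta$. This is a coupling. Put
$K_p(u,u')=(u+u')^p-|u-u'|^p$ and $K(u,u')=K_p(u,u')K_q(1-u,1-u')$. Averaging
over the signs cancels the terms linear in $f$ and gives
\[
\cQ(\pi)-\cQ(\Delta)=\frac14\int_0^1\!\!\int_0^1K(u,u')f(u)f(u')\,du\,du'.
\]
As $u\to0$, we have $K(u,u)=O(u^p)$, while $K(u,\frac12)/u$ tends to a positive
limit. Since $p>2$, there is a $u\in(0,\frac12)$ with
$K(u,\frac12)^2>K(u,u)K(\frac12,\frac12)$. The $2\times2$ matrix of $K$ on
$\{u,\frac12\}$ is then negative on some vector $(c,c')\in[-1,1]^2$. Let $f$ be
$c$ and $c'$ on two short intervals of equal length around $u$ and $\frac12$, and
$0$ elsewhere. By the continuity of $K$, the integral is negative.

\medskip
\noindent\underline{Case 2.} $p<1$ and $p+q\le2$.\\
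Let $\cG(x,y)=\int|x-x'|^p|y-y'|^q\,d\Delta(x',y')$. This function is continuous
and is even in each argument. We will show that, for small $x>0$,
\begin{equation}\label{swap}
\Lambda(x):=\cG(x,1)+\cG(0,1-x)-\cG(0,1)-\cG(x,1-x)<0 .
\end{equation}
This is enough. Fix such an $x$ and a small $\gamma>0$. In $\Delta$, for all
$0<t<\gamma$, replace the pairs of absolute values $(t,1-t)$ and $(x+t,1-x-t)$ by
$(x+t,1-t)$ and $(t,1-x-t)$, keeping the signs uniform. By~\eqref{swap} and
continuity, we obtain a coupling $\pi'$ with $\int\cG\,d\pi'<\int\cG\,d\Delta$.
Then, for small $\lambda>0$,
\[
\cQ\bigl((1-\lambda)\Delta+\lambda\pi'\bigr)
=\cQ(\Delta)+2\lambda\int\cG\,d(\pi'-\Delta)+O(\lambda^2)<\cQ(\Delta).
\]

Let $0<x\le\frac12$. From the definition of $\Delta$,
\[
4\Lambda(x)=\int_0^1\varphi(u)\bigl(u^q-|u-x|^q+B(u)\bigr)\,du,
\]
where $\varphi(u)=|u-x|^p+(u+x)^p-2u^p$ and $B(u)=(2-u)^q-(2-u-x)^q$.

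We first show that $\int_0^1\varphi B=O(x^3)$. We have $B(0)=O(x)$, and
$B(u)-B(0)=O(xu)$ uniformly in $u$. Furthermore,
\[
\int_0^1\varphi(u)\,du=\frac{(1+x)^{p+1}+(1-x)^{p+1}-2}{p+1}=O(x^2).
\]
Finally, $\varphi(u)=O(x^p)$ for $u\le2x$ and $\varphi(u)=O(x^2u^{p-2})$ for
$u\ge2x$, so $\int_0^1u|\varphi(u)|\,du=O(x^2)$. These bounds give the claim.

Substituting $u=xt$ in the rest of the integral, we get
\[
4\Lambda(x)=x^{p+q+1}\int_0^{1/x}g(t)\,\kappa(t)\,dt+O(x^3),
\]
where $g(t)=\bigl((t+1)^p-t^p\bigr)-\bigl(t^p-|t-1|^p\bigr)$ and
$\kappa(t)=t^q-|t-1|^q$. On $(0,1)$, the function $g$ is strictly decreasing,
because $p<1$. On the same interval $\kappa(1-t)=-\kappa(t)$, and $\kappa$ is
positive for $t>\frac12$. Hence $\int_0^1g\kappa<0$. For $t\ge1$, we have
$g(t)<0$ by concavity and $\kappa(t)>0$. Moreover,
$g(t)\kappa(t)\sim-p(1-p)q\,t^{p+q-3}$ as $t\to\infty$. So
$\int_0^{1/x}g\kappa$ is at most a negative constant, and it tends to $-\infty$
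as $x\to0$ if $p+q=2$. Both for $p+q<2$ and for $p+q=2$, it follows that
$\Lambda(x)/x^3\to-\infty$. This proves~\eqref{swap} and
Theorem~\ref{outside}. \qed

\section{The number of minimizers at $p=q=2$}\label{appB}

We determine when the two alternating vectors are the only solutions of
$|M(s)|\le1$. This is clear for $m=1$, and also for $m=2$, where
$M(s)=3s_1+3s_2$.

Let $m\ge4$ be even. In an alternating vector $s_1=-s_m$, and these two entries
have the same coefficient in $M$. Changing both signs gives a further solution.

Let $m=2h+1\ge3$ be odd. Index the entries of $s$ by $j=k-h-1\in\{-h,\ldots,h\}$,
so that $M(s)=\sum_js_j(m^2-4j^2)$. Suppose first that $m\ge11$. The sets
$\{-1,1,3,5\}$ and $\{-4,0,2,4\}$ have the same size and the same sum of squares,
namely $36$. An alternating vector has one sign on the first set and the opposite
sign on the second. Changing these eight signs preserves $M$ and gives a further
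solution.

Now let $m\in\{3,5,7,9\}$. We may assume that $s_0=1$. Put
$c_j=\frac12(s_j+s_{-j})\in\{-1,0,1\}$ for $1\le j\le h$. The condition
$|M(s)|\le1$ becomes
\[
\begin{array}{lr@{\ }l}
m=3:& 5c_1&\in\{-4,-5\},\\
m=5:& 21c_1+9c_2&\in\{-12,-13\},\\
m=7:& 45c_1+33c_2+13c_3&\in\{-24,-25\},\\
m=9:& 77c_1+65c_2+45c_3+17c_4&\in\{-40,-41\}.
\end{array}
\]
For $m=5,7,9$, the absolute value of the sum of the first two terms lies in
$\{0,9,12,21,30\}$, $\{0,12,33,45,78\}$ and $\{0,12,65,77,142\}$, respectively.
For $m=9$, that of the last two terms lies in $\{0,17,28,45,62\}$. Inspecting
these values shows that in each of the four cases the only solution is
$c_j=(-1)^j$, which means that $s$ is alternating. This completes the proof of
Theorem~\ref{corner}. \qed

\end{document}
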